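# The glass transition of the Random-Diluted Triangular Plaquette Model: a proof beyond the Bethe approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the Triangular Plaquette Model (TPM) has an ideal glass transition at positive temperature once any concentration $\alpha>0$ of random long-range plaquettes is added. Franz, Gradenigo and Spigler conjectured this transition and studied it in the Bethe approximation. Our proof keeps the two-dimensional lattice. For small $\alpha$ we locate the Kauzmann temperature,
$$2/T_K=\log(1/\alpha)+\log\log(1/\alpha)-\log\log2+o(1).$$
We also establish the main features of a Random First-Order Transition. The overlap appears discontinuously, at a value that tends to one as $\alpha\to0$. Above $T_K$ the liquid is trapped in long-lived states, whose configurational entropy we compute to leading order. The main tool is an asymptotically sharp inequality for the pure TPM: predicting its spins with overlap $q$ requires a fraction $q$ of its entropy.

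## I. Introduction

Slow relaxation in a supercooled liquid can be explained with or without thermodynamics. Random First-Order Transition (RFOT) theory attributes it to a shortage of amorphous states, which ends in an entropy crisis at the Kauzmann temperature $T_K$ [1]. Dynamic facilitation attributes it to constraints on the motion of rare defects, and needs no static singularity [2]. The Triangular Plaquette Model (TPM) [3] is a standard example of the second mechanism. Its defects are independent at equilibrium, yet it relaxes on super-Arrhenius time scales.

Franz, Gradenigo and Spigler [4] proposed that this trivial thermodynamics is unstable. They added $\alpha N$ plaquettes on random triplets of the $N$ spins, and conjectured a transition of RFOT type for every $\alpha>0$. Their evidence came from a high-temperature expansion, simulations and leaf removal. After replacing the lattice by a random graph, they also found $T_K\simeq 2c/\log(1/\alpha)$, with a fitted constant $c$.

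Related work has treated the two ingredients of this model separately. For coupled replicas of lattice plaquette models, transitions have been studied by duality and simulation [5,6], and by the cavity method on Bethe lattices [7]. For the pure TPM, spatial mixing [8] and super-Arrhenius relaxation [9] have been proved. On sparse random graphs there are rigorous results on the XOR-SAT threshold [10], on condensation thresholds [11], and recently on the Mézard–Parisi formula for diluted spin glasses with even interactions [12]. These random-graph results do not cover the model of Ref. [4], in which almost all interactions belong to a planar lattice when $\alpha$ is small. To our knowledge the conjecture has remained open.

Here we prove that the transition exists on the actual lattice, and we determine its position and character at small $\alpha$. The long-range plaquettes act on two replicas essentially only through their overlap. The problem therefore reduces to finding how unlikely a given overlap is in the pure TPM. We answer this using the Sierpiński structure of the map from defects to spins.

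Section II defines the model and states two bounds on overlaps. Section III gives the phase diagram at all temperatures and dilutions. Section IV treats small $\alpha$. The longer proofs are in the Appendices.

## II. Triangular Plaquette Model with additional interactions: definitions and overlap fluctuations

### A. Long-range plaquettes and the liquid sector

The spins $\sigma_x=\pm1$ live on the torus $(\mathbb Z/L\mathbb Z)^2$, with $L=2^\nu$ and $N=L^2$. The lattice plaquettes are $\tau_x=\sigma_x\sigma_{x+e_1}\sigma_{x+e_2}$, and a plaquette with $\tau_x=-1$ is a defect. Define the Sierpiński gasket
$$S_k=\Big\{\sum_{i<k}2^id_i:\ d_i\in\{0,e_1,e_2\}\Big\},\qquad |S_k|=3^k .$$
Induction on $k$ gives the known identity [3]
$$\sigma_x\,\sigma_{x+2^ke_1}\,\sigma_{x+2^ke_2}=\prod_{c\in x+S_k}\tau_c .\tag{1}$$
For $k=\nu$ the left side is $\sigma_x$, so the map $\sigma\mapsto\tau$ is a bijection.

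In the Random-Diluted TPM each lattice plaquette is kept independently with probability $\alpha_s$, and $M=\lfloor\alpha N\rfloor$ long-range plaquettes are added:
$$H=-\sum_{x\text{ kept}}\tau_x-\sum_{r=1}^MJ_r\,\sigma_{i_r}\sigma_{j_r}\sigma_{k_r}.\tag{2}$$
Our $\alpha$ is the $\alpha_L$ of Ref. [4]. The sites $i_r,j_r,k_r$ are independent and uniform. Requiring them to be distinct would affect only $O(1)$ plaquettes. We write
$$m=\frac1N\sum_x\sigma_x,\qquad Q=\frac1N\sum_x\sigma_x\sigma'_x$$
for the magnetization and the overlap.

The results hold for two versions of the model, each with its configuration space $\Omega$.

* **Ferromagnetic couplings**, $J_r=1$, as in Ref. [4]. The glass transition concerns the supercooled branch [4,13]. We select this branch by taking $\Omega=\{|m|\le N^{-1/3}\}$. The constraint is removed in Sec. IV B.
* **Random signs.** The $J_r=\pm1$ are independent and symmetric, and $\Omega$ contains all configurations.

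Throughout,
$$t=\tanh\beta,\qquad p=\frac{1-t}2,\qquad \ell=\log\frac1p,\qquad h=-p\log p-(1-p)\log(1-p).$$
Thus $p$ is the defect density of the pure TPM and $h$ is its entropy per spin. Note that $p\ell\le h\le p(\ell+1)$.

Let $\mu(\sigma)=2^{-N}\prod_{x\text{ kept}}(1+t\tau_x)$ be the Gibbs measure at $\alpha=0$. If $M_s$ lattice plaquettes are kept, the partition function is
$$\mathcal Z=2^N(\cosh\beta)^{M_s+M}\,Y,\qquad Y=\sum_{\sigma\in\Omega}\mu(\sigma)w(\sigma),\qquad w(\sigma)=\prod_r(1+tJ_r\sigma_{i_r}\sigma_{j_r}\sigma_{k_r}).\tag{3}$$
We set $y_N=N^{-1}\mathbb E\log Y$ and call the system *liquid* if $y_N\to0$. In that case the quenched free energy is exactly the paramagnetic one. The paramagnetic entropy is
$$s_{\rm para}=\log2-(\alpha_s+\alpha)(\log2-h).\tag{4}$$
We denote the Gibbs measure of (2) on $\Omega$ by $G$, and averages over independent replicas by $\langle\cdot\rangle$. The limit $N\to\infty$ is always taken before $T\to0$ or $\alpha\to0$.

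### B. Small overlaps

The first bound holds at every temperature and dilution. It is proved in Appendix A.

**Lemma 1.** *Let $\kappa=(1-\alpha_st)/60$. For large $N$ and all $q\ge0$,*
$$\mathbb E\,\mu(|m|\ge q)\le3e^{-\kappa Nq^2},\qquad \mathbb E\,\mu^{\otimes2}(|Q|\ge q)\le3e^{-\kappa Nq^2}.\tag{5}$$

For $\alpha_s=1$ we have $\kappa=p/30$. No bound averaged over both replicas can have a rate of larger order, because both are free of defects with probability $(1-p)^{2N}$. To locate the glass transition we need the larger rate $h\simeq p\ell$, which applies when one replica is typical.

### C. Large overlaps: quenched coupled replicas

Let $I$ denote mutual information. The following inequality is our main technical result. It is proved in Appendix B.

**Theorem 1.** *Let $\alpha_s=1$ and $\eta\in(0,1)$. There is $p_0>0$ such that the following holds for $p<p_0$ and large $L$. If $\sigma$ has law $\mu$ and $X$ is any discrete random variable jointly distributed with it, then*
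$$I(\sigma;X)\ \ge\ (1-\eta)\,h\,\Big[\sum_x\mathbb E\big|\mathbb E(\sigma_x|X)\big|-N\ell^{-2}\Big].\tag{6}$$

The coefficient $h$ is optimal. Revealing the spins in a band that covers a fraction $q$ of the torus gives information $qhN+O(L)$. The corresponding statement for the Ising chain is false, since approximate positions of the domain walls suffice to predict most spins. In the TPM a defect has to be located almost exactly before it is of any use.

Theorem 1 controls the Franz–Parisi free energy [14] of a replica coupled to a reference configuration,
$$\varphi(\lambda;\sigma)=\frac1N\log\sum_{\sigma'}\mu(\sigma')e^{\lambda NQ(\sigma,\sigma')}.$$
Draw $\sigma$ from $\mu$, and then $\sigma'$ from the tilted law $\mu_\sigma\propto\mu\,e^{\lambda NQ}$. With $D_{\rm KL}$ the relative entropy,
$$N\,\mathbb E\varphi=\lambda N\,\mathbb EQ-\mathbb E\,D_{\rm KL}(\mu_\sigma\|\mu)\le\lambda\sum_x\mathbb E|\mathbb E(\sigma_x|\sigma')|-I(\sigma;\sigma').$$
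Hence $\mathbb E\varphi\le\lambda\ell^{-2}$ at $\lambda=(1-\eta)h$, and also at all smaller $\lambda\ge0$.

We also have $\partial_\lambda\varphi\le1$. Jensen's inequality gives $\mathbb E\varphi\ge0$, and the term $\sigma'=\sigma$ gives $\mathbb E\varphi\ge\lambda-h$. Therefore, uniformly in $\lambda\ge0$,
$$\mathbb E\varphi(\lambda;\sigma)=\max(0,\lambda-h)+o(h)\qquad(T\to0).\tag{7}$$
A quenched transition line is found on the Bethe lattice, and is expected to be rounded in two dimensions [6,7]. Equation (7) locates the two-dimensional crossover at $\lambda\simeq h$. Any rounding is contained in the error term.

Now fix $\lambda=(1-\eta)h$, and call a configuration *typical* if it belongs to
$$\mathcal T=\{\sigma:\varphi(\lambda;\sigma)\le2\lambda\ell^{-2}\}.$$
In the variables $\sigma_x\sigma'_x$, the independent plaquettes of $\sigma$ enter $\varphi$ as random couplings [7]. Flipping one of them changes $\varphi$ by at most $2\beta/N$.

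McDiarmid's inequality [15] applies to a function of $n$ independent variables, each of which can change it by at most $b$. It bounds the probability of exceeding the mean by $u$, or of falling below it by $u$, by $e^{-2u^2/(nb^2)}$. Together with Markov's inequality it gives, for some $c_0=c_0(p,\eta)>0$,
$$\mu(\mathcal T^c)\le e^{-c_0N},\qquad \mu\{\sigma':Q(\sigma,\sigma')\ge q\}\le e^{-N\lambda(q-2\ell^{-2})}\quad(\sigma\in\mathcal T).\tag{8}$$

## III. Random-Diluted TPM: existence of the transition at $T>0$

Reference [4] argues that each term of the high-temperature series of $Y$, apart from the leading 1, vanishes as $N\to\infty$. That argument applies even where $s_{\rm para}<0$, so it does not determine the extent of the liquid phase. Lemma 1 allows us to control the whole sum. Define
$$\alpha_K(T)=\sup\{\alpha:\ y_N\to0\},\qquad \alpha_0(T)=\frac{\log2}{\log2-h}-\alpha_s .$$
The entropy (4) vanishes at $\alpha=\alpha_0$.

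**Theorem 2.** *Let $T>0$ and $\alpha_s\in[0,1]$.*

*(a) The system is liquid for $\alpha\le\alpha_K$, and $\liminf y_N<0$ for $\alpha>\alpha_K$. Moreover*
$$\frac{1-\alpha_st}{60\,t^2}\le\alpha_K\le\alpha_0,\tag{9}$$
*and $\limsup y_N<0$ for $\alpha>\alpha_0$.*

*(b) Let $q_1=\kappa/(4\alpha_0)$. For every $\alpha>\alpha_K$,*
$$\lim_{N\to\infty}\int_0^{\alpha_K}\mathbb E\langle|Q|^3\rangle\,d\alpha'=0,\qquad \limsup_{N\to\infty}\int_{\alpha_K}^{\alpha}\mathbb E\langle\mathbf 1_{Q\ge q_1}\rangle\,d\alpha'>0 .\tag{10}$$

The proof is in Appendix C. Part (b) expresses the discontinuity of the order parameter. The overlap vanishes in the liquid, while overlaps above a fixed $q_1>0$ carry weight arbitrarily close to the transition.

Let $T_K(\alpha)$ be the infimum of the temperatures above which the system is always liquid. The lower bound in (9) diverges as $T\to\infty$, and the upper bound tends to $1-\alpha_s$ as $T\to0$. Thus
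$$0<T_K<\infty\qquad\text{whenever}\quad\alpha_s+\alpha>1.\tag{11}$$
Any limit of the free energy agrees with the analytic paramagnetic expression at high temperature and differs from it at low temperature. It must therefore have a singularity. For $\alpha_s=1$ this proves that every $\alpha>0$ produces a transition.

If $\alpha_s<1$, Eq. (9) shows that the system is liquid at all temperatures for $\alpha\le(1-\alpha_s)/60$. The undiluted TPM is thus the only member of the family that is unstable to arbitrarily few long-range plaquettes, as the tentative phase diagram of Ref. [4] suggested.

## IV. Undiluted lattice with few long-range plaquettes: the Kauzmann temperature

### A. Location and nature of the transition

In this section $\alpha_s=1$. At low temperature the two bounds in (9) differ by a factor of order $\ell$. Theorem 1 closes this gap.

**Theorem 3.** *(a) As $T\to0$, $\alpha_K=(1+o(1))\,h/\log2$.*

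*(b) For any fixed $q_1\in(0,1)$, Eq. (10) holds at all sufficiently low temperatures.*

*(c) Let $\alpha=ah/\log2$, with $a$ fixed and $\frac23\log2<a<1$. There are $q_a\in(0,1)$ and $c_a>0$ with the following property. Fix $\varepsilon>0$, take $T$ sufficiently low, and draw $\sigma$ from $G$. With probability tending to one as $N\to\infty$, the state $\mathcal C(\sigma)=\{\sigma':Q(\sigma,\sigma')\ge q_a\}$ has Gibbs weight $e^{-N\Sigma}$, where*
$$|\Sigma-(h-\alpha\log2)|\le\varepsilon h.\tag{12}$$
*With probability tending to one, any single-spin-flip Markov chain with stationary law $G$, started at $\sigma$, stays in $\mathcal C(\sigma)$ for $e^{c_ahN}$ steps.*

The proof is in Appendix C. The theorem describes the RFOT scenario. While its free energy is still paramagnetic, the liquid is spread over exponentially many long-lived states. Their configurational entropy is $h-\alpha\log2$ to leading order, and the transition occurs where this expression vanishes.

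To find $T_K$, fix $\eta>0$. At temperatures bounded away from zero, Eq. (9) shows that the system is liquid for small $\alpha$. At low temperatures, part (a) shows that it is liquid if $h\ge(1+\eta)\alpha\log2$, and not liquid if $h\le(1-\eta)\alpha\log2$. Hence $h(T_K)=(1+o(1))\,\alpha\log2$. Since $h=(1+o(1))\,\ell e^{-\ell}$ and $\ell=2/T+o(1)$, we obtain
$$\boxed{\ \frac2{T_K}=\log\frac1\alpha+\log\log\frac1\alpha-\log\log2+o(1)\qquad(\alpha\to0).\ }\tag{13}$$
The logarithmic law proposed in Ref. [4] for the random graph therefore holds on the lattice, with $c=1$. The correction to $2/T_K$ diverges as $\alpha\to0$.

We also obtain the ground-state energy (Appendix C 3). With probability tending to one, the least number of frustrated plaquettes among configurations in $\Omega$ is
$$(1+o(1))\,\frac{\alpha\log2}{\log(1/\alpha)}\,N\qquad(\alpha\to0).\tag{14}$$
This corrects by a logarithm the power law assumed in Ref. [4].

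### B. Melting and the supercooled liquid

Consider ferromagnetic couplings with no constraint on $m$. By Lemma 1, the configurations of magnetization $m$ contribute to $\mathbb EY$ at most
$$3\exp\big[-N(\kappa m^2-\alpha t|m|^3)\big].\tag{15}$$
Together with (9), this shows that the unconstrained free energy is paramagnetic for $\alpha\le p/(30t)$.

On the other hand, the configuration with all spins up contributes $(1-p)^N(1+t)^M$ to $Y$. This grows exponentially when
$$\alpha>\alpha_+=\frac{-\log(1-p)}{\log(1+t)}\simeq\frac p{\log2}.$$
By (15), the equilibrium state then has $|m|>m_1=\kappa/(2\alpha)$. Melting therefore takes place at $2/T_m=\log(1/\alpha)+O(1)$. Comparison with (13) gives $T_K<T_m$ for small $\alpha$.

For $\alpha_+<\alpha\le\alpha_K$ the sector $|m|\le N^{-1/3}$ contributes $e^{o(N)}$ to $Y$. For any $\varepsilon>0$, the magnetizations $\varepsilon\le|m|\le m_1$ contribute an exponentially small amount. An extensive barrier thus separates the liquid from the ordered phase throughout this range. This agrees with the stability of the supercooled liquid in the simulations of Ref. [4].

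## V. Conclusions

Any positive concentration of long-range plaquettes gives the TPM an ideal glass transition with a discontinuous overlap. At small concentration we have determined the Kauzmann temperature, the configurational entropy and the ground-state energy. The mechanism belongs to the pure model. By Eq. (7), reaching overlap $q$ with a typical configuration costs a fraction $q$ of the entropy. The gain from the long-range plaquettes is convex in $q$, so it first compensates this cost near $q=1$.

The results have several limits. The side of the torus is a power of two. The $o(1)$ terms are not estimated, so Eq. (13) makes no numerical prediction at a value such as $\alpha=0.1$. We have not proved that the free energy converges in the glass phase, and Eq. (10) involves an average over $\alpha$ and an upper limit in $N$. For $\alpha_s<1$ the critical line is only bounded. Whether short-range additional plaquettes can produce an ideal glass remains open.

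## Appendix A: Gaussian bound on the magnetization and the overlap

After averaging over the dilution, the plaquettes of $\sigma$ are independent with mean $\alpha_st$. Those of $\sigma\sigma'$ are independent with mean $\alpha_st^2\le\alpha_st$. It is enough to show, for independent plaquettes of mean $u\in[0,1)$ and large $N$, that
$$\mathbb P(|m|\ge q)\le3e^{-N(1-u)q^2/60}.$$

Suppose first that $u\le1/108$. For a set $\Gamma$ of plaquettes, let $\partial\Gamma$ be the set of spins it covers an odd number of times. Expand in $u$ and split each $\Gamma$ into connected components:
$$\mathbb Ee^{gNm}=(\cosh g)^N\sum_\Gamma u^{|\Gamma|}(\tanh g)^{|\partial\Gamma|}\le\exp\Big[\frac{Ng^2}2+\sum_{\gamma\text{ connected}}u^{|\gamma|}|\tanh g|^{|\partial\gamma|}\Big].$$
Since $\sigma\mapsto\tau$ is a bijection, $\partial\gamma$ is never empty. By (1), it is a single spin only for the $N$ translates of $S_\nu$. Each plaquette has six neighbours, so there are at most $36^nN$ connected sets of size $n$. As $\sum_{n\ge1}(36u)^n\le1/2$,
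$$\log\mathbb Ee^{gNm}\le Ng^2+Nu^{3^\nu}.\tag{A1}$$

For general $u$, let $K=3^k$ be the least power of three with $u^K\le1/108$. Then $K\le15/(1-u)$. Within one coset of $2^k\mathbb Z^2$, the gaskets $x+S_k$ are disjoint. By (1), each of the $4^k$ cosets carries a TPM with independent plaquettes of mean $u^K$. Each original plaquette influences $K$ cosets.

Finner's inequality [16] states that $\mathbb E\prod_iF_i\le\prod_i(\mathbb EF_i^K)^{1/K}$ for nonnegative functions of independent variables, provided each variable enters at most $K$ of the functions. Applying it to the cosets and using (A1) on each gives
$$\log\mathbb Ee^{gNm}\le\frac{4^k}K\cdot\frac N{4^k}\big(K^2g^2+u^{3^\nu}\big)=NKg^2+o(1).$$
Markov's inequality with $g=\pm q/(2K)$ proves Lemma 1.

## Appendix B: Information needed to predict the spins

We prove Theorem 1. Given the spins on a line, a spin below that line is determined by the parity of the defects in a gasket. We choose gaskets that contain many defects on average. We then show that such a parity can be predicted only if most of its defects have been located, which costs about $\ell$ per defect.

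Two ideas are borrowed. Revealing a few random variables to control correlations comes from the pinning lemma [17]. Approximating a gradient with little information comes from the theory of nonlinear large deviations [18]. All the estimates we need are derived below.

Fix $\varepsilon\in(0,1/4)$ and an integer $z$ with $(1-2\varepsilon)(1-2^{-z})>1-\eta$. Let $K=3^k$ be the least power of three such that $R=Kp\ge(\log\ell)^2$. Then $R\le3(\log\ell)^2$. Set
$$\omega=\lceil\ell^{10}\rceil,\quad\delta=\ell^{-14},\quad j=\lceil(\log\ell)^3\rceil,\quad\rho=\frac{(\delta/3)^{2j}}{j\,\ell^{8}},\quad\theta=e^{-\sqrt\ell}.$$
All estimates below hold for large $\ell$, uniformly in $X$.

### 1. Intersections of gaskets

Let $A_n(v)=|S_n\cap(S_n+v)|$. We claim that the set $B=\{v\ne0:A_{k+z}(v)>\rho K\}$ satisfies
$$|B|\le\exp\big[O((\log\ell)^5)\big].\tag{B1}$$

Use $S_n=S_1+2S_{n-1}$. If $v\in2\mathbb Z^2$, then $A_n(v)=3A_{n-1}(v/2)$. Otherwise $v$ is congruent modulo 2 to exactly one $e\in\{e_1,e_2,e_1-e_2\}$, and
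$$A_n(v)=A_{n-1}\Big(\frac{v-e}2\Big)+A_{n-1}\Big(\frac{v+e}2\Big).$$
Follow the larger term at each step. If $A_n(v)>0$, this gives an expansion $v=\sum_{i<n}2^iv_i$ with digits in $\{0,\pm e_1,\pm e_2,\pm(e_1-e_2)\}$. If $r$ digits are nonzero, then $A_n(v)\le3^n(2/3)^r$.

For $v\in B$ we must have $r\le r_0=\log(3^z/\rho)/\log(3/2)=O((\log\ell)^4)$. There are at most $(6(k+z)+1)^{r_0}$ such expansions, and $k=O(\ell)$. This proves (B1).

### 2. Reduction to a strip

Call $x_1+x_2\pmod L$ the height of $x$. A strip $\mathcal D$ consists of the $2^{k+z}$ lines of constant height just below a given top line.

For $x\in\mathcal D$, iterate $\sigma_x=\tau_x\sigma_{x+e_1}\sigma_{x+e_2}$ until the top line is reached. The plaquette at $x+(v_1,v_2)\in\mathcal D$ appears $\binom{v_1+v_2}{v_1}$ times. This number is odd exactly when the binary expansions of $v_1$ and $v_2$ have no 1 in the same place. Hence
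$$\sigma_x=\zeta_x\prod_{c\in W_x}\tau_c,\qquad W_x=(x+S_{k+z})\cap\mathcal D,\tag{B2}$$
where $\zeta_x$ is a product of spins on the top line.

Let $\mathcal D'$ contain the sites of $\mathcal D$ at least $2^k$ lines below the top line. For $x\in\mathcal D'$, the smaller gasket $W'_x=x+S_k$ is contained in $W_x$. We shall prove that, for any discrete variable $X_0$ that determines the spins on the top line,
$$I(\tau_{\mathcal D};X_0)\ge(1-2\varepsilon-o(1))\,h\sum_{x\in\mathcal D'}\mathbb E|\mathbb E(\sigma_x|X_0)|-4h\ell^{-3}|\mathcal D|.\tag{B3}$$

This implies Theorem 1. Choose a line and cut the torus into successive strips below it. For each strip, let $X_0$ consist of $X$, the spins on the chosen line, and the plaquettes of all earlier strips. These data determine the spins on its top line.

The plaquettes of different strips are independent. By the chain rule, the left sides of (B3) therefore add up to at most $I(\sigma;X)+L\log2$. By Jensen's inequality, $\mathbb E|\mathbb E(\sigma_x|X_0)|\ge\mathbb E|\mathbb E(\sigma_x|X)|$. Finally, each site belongs to a set $\mathcal D'$ for at least a fraction $1-2^{-z}$ of the choices of line. Averaging over this choice gives (6).

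### 3. Revealing plaquettes

Write $n_a=(1-\tau_a)/2$. Perform $\omega$ independent rounds. In each round, reveal every plaquette of $\mathcal D$ independently with probability $\delta$. Let $X_i$ consist of $X_0$ and the positions and values revealed in the first $i$ rounds. The positions are independent of $(\sigma,X_0)$, so
$$I(\tau_{\mathcal D};X_i)\le I(\tau_{\mathcal D};X_0)+\omega\delta h|\mathcal D|.\tag{B4}$$

The sum over $a\in\mathcal D$ of the conditional entropies of $n_a$ given $X_i$ is non-increasing in $i$ and lies in $[0,h|\mathcal D|]$. Fix an $i<\omega$ for which it drops by at most $h|\mathcal D|/\omega$ in the next round. Put
$$\pi_a=\mathbb E(n_a|X_i),\qquad\pi_a^+=\mathbb E(n_a|X_{i+1}).$$
The drop equals $\sum_a\mathbb E\,d(\pi_a^+\|\pi_a)$, where $d$ is the binary relative entropy. Since $d(\pi^+\|\pi)\ge(\sqrt{\pi^+}-\sqrt\pi)^2$ and $\mathbb E\pi_a=\mathbb E\pi^+_a=p$, the Cauchy–Schwarz inequality gives
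$$\sum_a\mathbb E|\pi_a^+-\pi_a|\le2|\mathcal D|\sqrt{ph/\omega}\le p\,\ell^{-4}|\mathcal D|.\tag{B5}$$

### 4. Defects that have not been located

Let $U=\{a\in\mathcal D:\pi_a<\theta\}$ and $u_x=\sum_{a\in W'_x\cap U}\pi_a$. We show that the defects in $U$ randomize the spins as if they were independent:
$$\sum_{x\in\mathcal D'}\mathbb E|\mathbb E(\sigma_x|X_i)|\le\sum_{x\in\mathcal D'}\mathbb Ee^{-2u_x}+\ell^{-3}|\mathcal D|.\tag{B6}$$

*Interpolation.* For $s\in[0,1]$ and $c\in W_x$, define
$$g_{x,c}=\begin{cases}1-2[sn_c+(1-s)\pi_c],&c\in W'_x\cap U,\\ 1-2n_c,&\text{otherwise.}\end{cases}$$
All these factors lie in $[-1,1]$. Let $b_x$ be the sign of $\mathbb E(\prod_{c\in W_x}\tau_c|X_i)$, and set
$$\Phi(s)=\sum_{x\in\mathcal D'}\mathbb E\Big[b_x\prod_{c\in W_x}g_{x,c}\Big].$$
By (B2), $\Phi(1)$ is the left side of (B6). Also $\Phi(0)\le\sum_x\mathbb Ee^{-2u_x}$, because $0\le1-2\pi_c\le e^{-2\pi_c}$ on $U$. Differentiating,
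$$\Phi'(s)=-2\sum_a\mathbb E\big[\mathbf 1_{a\in U}(n_a-\pi_a)F_a\big],\qquad F_a=\sum_{x\in\mathcal D':\,a\in W'_x}b_x\prod_{c\in W_x\setminus\{a\}}g_{x,c}.\tag{B7}$$
The sum defining $F_a$ has at most $K$ terms, so $|F_a|\le K$. It remains to show that $|\Phi'(s)|\le\ell^{-3}|\mathcal D|$.

*An estimator of $F_a$.* Let $\xi_c$ indicate that $c$ is revealed in round $i+1$. In $F_a$, replace every $n_c$ by $n_c\xi_c/\delta$. Clip the result to $[-K,K]$ and call it $\hat F_a$. This is a function of $X_{i+1}$, so (B5) gives
$$\Big|\sum_a\mathbb E\big[\mathbf 1_{a\in U}(n_a-\pi_a)\hat F_a\big]\Big|=\Big|\sum_a\mathbb E\big[\mathbf 1_{a\in U}(\pi_a^+-\pi_a)\hat F_a\big]\Big|\le R\,\ell^{-4}|\mathcal D|.\tag{B8}$$

*Its error.* Condition on $(\sigma,X_i)$ and average over $\xi$ only. Clipping can only reduce the error. Before clipping, each term is unbiased, because its factors are affine in distinct variables $\xi_c$.

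Let $N_x$ be the number of defects in $W_x$. Only the factors at defects are random. The estimate of term $x$ is therefore at most $(3/\delta)^{N_x}$ in absolute value, and its mean absolute value is at most $3^{N_x}$.

Call $a$ *crowded* if $a+B$ contains a defect. Suppose that $a$ is not crowded. A defect $c\ne a$ then enters at most $A_{k+z}(c-a)\le\rho K$ terms of $F_a$. Terms with no such defect in common are independent. Each term with $N_x\le j$ is thus correlated with at most $j\rho K$ terms. The sum of the terms with $N_x\le j$ has variance at most
$$K\cdot j\rho K\cdot(3/\delta)^{2j}=K^2\ell^{-8}.$$
Bounding the other terms by their mean absolute values, we obtain for every $a$
$$\mathbb E_\xi|F_a-\hat F_a|\le K\ell^{-4}+2K\,\mathbf 1_{a\text{ crowded}}+2\sum_{x\in\mathcal D':\,a\in W'_x}3^{N_x}\mathbf 1_{N_x>j}.\tag{B9}$$

Multiply (B9) by $\mathbf 1_{a\in U}(n_a+\pi_a)$, sum over $a$, and take the expectation. There are three contributions.

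1. The first is at most $2R\ell^{-4}|\mathcal D|$.

2. A site is crowded with probability at most $p|B|$, independently of $n_a$. Since $\pi_a<\theta$ on $U$, the second contribution is at most $2R(p+\theta)|B|\,|\mathcal D|$.

3. Both $\sum_{a\in W'_x}n_a$ and its conditional mean $\sum_{a\in W'_x}\pi_a$ have second moment at most $(R+1)^2$. Moreover,
$$\mathbb E\big[9^{N_x}\mathbf 1_{N_x>j}\big]\le4^{-j}\,\mathbb E\,36^{N_x}\le4^{-j}e^{35\cdot3^zR}.$$
By Cauchy–Schwarz, the third contribution is at most $4(R+1)\,2^{-j}e^{18\cdot3^zR}|\mathcal D|$.

By (B1) and the choices of $\theta$ and $j$, the last two contributions are smaller than $|\mathcal D|$ times any fixed power of $1/\ell$. With (B8), this gives $|\Phi'(s)|=O(R\ell^{-4})|\mathcal D|$ and proves (B6).

### 5. The cost of locating defects

Let $v_x=\sum_{a\in W'_x\setminus U}\pi_a$. Then $u_x+v_x$ is the conditional mean of a binomial variable of mean $R$. Jensen's inequality gives $\mathbb Ee^{-\varepsilon(u_x+v_x)}\le e^{-R(\varepsilon-\varepsilon^2/2)}$, so
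$$\mathbb P\big(u_x+v_x<(1-\varepsilon)R\big)\le e^{-\varepsilon^2R/2}\le\ell^{-3}.$$
Outside this event, either $u_x\ge\varepsilon R$ or $v_x\ge(1-2\varepsilon)R$. Therefore
$$\mathbb Ee^{-2u_x}\le\frac{\mathbb Ev_x}{(1-2\varepsilon)R}+2\ell^{-3}.$$
Each site lies in at most $K$ of the sets $W'_x$. Substitution in (B6) gives
$$\sum_{x\in\mathcal D'}\mathbb E|\mathbb E(\sigma_x|X_i)|\le\frac1{(1-2\varepsilon)p}\sum_a\mathbb E[\pi_a\mathbf 1_{a\notin U}]+3\ell^{-3}|\mathcal D|.\tag{B10}$$

The $n_a$ are independent, and $d(\pi\|p)\ge\max\{0,\pi\log(\pi/p)-\pi\}$. Hence
$$I(\tau_{\mathcal D};X_i)\ge\sum_a\mathbb E\,d(\pi_a\|p)\ge(\ell-\sqrt\ell-1)\sum_a\mathbb E[\pi_a\mathbf 1_{a\notin U}].\tag{B11}$$
Now $p(\ell-\sqrt\ell-1)=(1-o(1))h$, and replacing $X_i$ by $X_0$ can only decrease the left side of (B10). Equations (B4), (B10) and (B11) give (B3). This completes the proof of Theorem 1.

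## Appendix C: Moments of the partition function

We combine the second moment with concentration, as in Ref. [19]. The use of pair counts to isolate states follows Ref. [20]. Constants may depend on $T$ and $\alpha$, but not on $N$.

### 1. The liquid phase

We treat two cases together.

* For Theorem 2, let $\mathcal T$ contain all configurations, and put $V(q)=\kappa q^2$ and $c_0=1$.
* For Theorem 3, take $\mathcal T$, $\lambda$ and $c_0$ from Sec. II C, and put $V(q)=\max\{\kappa q^2,\lambda(q-2\ell^{-2})\}$.

In both cases, (5) and (8) give $\mathbb E\,\mu^{\otimes2}(\sigma\in\mathcal T,Q=q)\le3e^{-NV(q)}$. Define
$$\Delta(q)=V(q)-\alpha\log(1+t^2q^3).$$

Let $\bar J=\mathbb EJ_r$. Averaging one long-range plaquette gives $1+t\bar Jm^3$ for one replica, and $1+t\bar J(m^3+m'^3)+t^2Q^3$ for two. In both versions of the model, $|\bar Jm^3|\le1/N$ on $\Omega$. Thus $\mathbb Ew(\sigma)=e^{O(1)}$, which implies $y_N\le O(1/N)$, and
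$$\mathbb E\sum_{\substack{\sigma\in\Omega\cap\mathcal T,\ \sigma'\in\Omega\\ Q(\sigma,\sigma')=q}}\mu(\sigma)\mu(\sigma')w(\sigma)w(\sigma')\le Ce^{-N\Delta(q)}.\tag{C1}$$

Redrawing a long-range plaquette, or removing a lattice plaquette, changes $\log Y$ by at most $2\beta$. By McDiarmid's inequality,
$$\mathbb P(|\log Y-Ny_N|>\varepsilon N)\le2e^{-c\varepsilon^2N}.\tag{C2}$$

*If $\Delta\ge0$ on $[-1,1]$, the system is liquid.* Indeed, the part of $Y$ coming from $\Omega\cap\mathcal T$ has mean bounded away from zero, by (5) and (8). Its second moment is $O(N)$ by (C1). The Paley–Zygmund inequality shows that $Y$ exceeds a positive constant with probability at least $c/N$. This is compatible with (C2) only if $y_N\to0$.

Since $\Delta(q)\ge\kappa q^2-\alpha t^2|q|^3$, the lower bound in (9) follows.

For the upper bound, let $\phi(\beta)=\log2+(\alpha_s+\alpha)\log\cosh\beta$. The function $\beta^{-1}\log\mathcal Z$ is non-increasing in $\beta$. For $\beta'<\beta$, therefore,
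$$\limsup_{N\to\infty}\frac{\mathbb E\log\mathcal Z(\beta)}{\beta N}\le\frac{\phi(\beta')}{\beta'} .$$
The derivative of $\phi/\beta$ is $-s_{\rm para}/\beta^2$, which is positive for $\alpha>\alpha_0$. Taking $\beta'$ slightly below $\beta$ gives $\limsup y_N<0$ in that range.

### 2. The overlap at the transition

Adding a long-range plaquette multiplies $Y$ by $1+\chi$, where $\chi=tJ\langle\sigma_i\sigma_j\sigma_k\rangle$. We have $|\mathbb E\chi|\le1/N$ and $\mathbb E\chi^2=t^2\,\mathbb E\langle Q^3\rangle$. For $|\chi|\le t$,
$$\frac{\chi^2}8\le\chi-\log(1+\chi)\le\frac{\chi^2}{2(1-t)^2}.$$
Summing over the added plaquettes gives, for $\alpha_1<\alpha_2$ and up to errors $O(1/N)$,
$$0\le c_1\int_{\alpha_1}^{\alpha_2}\mathbb E\langle Q^3\rangle\,d\alpha\le y_N(\alpha_1)-y_N(\alpha_2)\le c_2\int_{\alpha_1}^{\alpha_2}\mathbb E\langle Q^3\rangle\,d\alpha,\tag{C3}$$
with $c_1,c_2>0$. So $y_N$ is asymptotically non-increasing and Lipschitz in $\alpha$. This completes the proof of Theorem 2(a).

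Suppose next that $\liminf y_N>-c_0$. By (8) and (C2), a configuration $\sigma$ drawn from $G$ belongs to $\mathcal T$ with probability tending to one. Multiply (C1) by $e^{N\Delta(q)}$, sum over $q$, and apply Markov's inequality and (C2). With probability tending to one, and simultaneously for all $q$,
$$G\{\sigma':Q(\sigma,\sigma')=q\}\le\exp\big(-N[\Delta(q)+2y_N]+o(N)\big).\tag{C4}$$

In the liquid phase, (C4) excludes negative overlaps bounded away from zero, since $\Delta(q)\ge\kappa q^2$ for $q<0$. Together with (C3), this proves the first part of (10).

For the second part, we use the following property. There is $c>0$ such that, for all concentrations up to a value strictly above $\alpha_0$,
$$\Delta(q)\ge cq^2\qquad(-1\le q\le q_1).\tag{C5}$$
For $q_1=\kappa/(4\alpha_0)$ this holds with $c=\kappa/2$, up to concentration $2\alpha_0$.

Fix $\alpha>\alpha_K$. By (C3), there is a subsequence along which $-y_N$ converges to a continuous non-decreasing function $D$ with $D(\alpha)>0$. Let $\alpha_*$ be the largest zero of $D$. Then $\alpha_K\le\alpha_*\le\alpha_0$ and $\alpha_*<\alpha$.

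At concentrations slightly above $\alpha_*$, Eqs. (C4) and (C5) show that an overlap below $q_1$ satisfies $cQ^2\le2D+o(1)$ with probability tending to one. For $\alpha'$ slightly above $\alpha_*$, Eq. (C3) then gives
$$D(\alpha')\le c_2(\alpha'-\alpha_*)\Big(\frac{2D(\alpha')}c\Big)^{3/2}+c_2\limsup_{N\to\infty}\int_{\alpha_*}^{\alpha'}\mathbb E\langle\mathbf 1_{Q\ge q_1}\rangle\,d\alpha''.$$
When $\alpha'$ is close enough to $\alpha_*$, the first term is at most $D(\alpha')/2$. Since $D(\alpha')>0$, the last term is positive. This proves Theorem 2(b).

### 3. Low temperature

Let $\alpha_s=1$ and $\alpha=ah/\log2$, with $a\le2$. Put $q_\eta=2/(\eta\ell^2)$.

Since $\alpha q_\eta=O(p/\ell)$ and $\kappa=p/30$, at low temperature we have $\Delta(q)\ge\kappa q^2/2$ for all $q\le q_\eta$. For $q\ge q_\eta$, the linear part of $V$ gives
$$\Delta(q)\ge h\big[(1-\eta)^2q-a\log_2(1+q^3)\big].\tag{C6}$$
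The function $\log_2(1+q^3)$ is strictly convex on $[0,1]$ and equals $q$ at both ends.

*Proof of Theorem 3(a).* By convexity, $\Delta\ge0$ whenever $a\le(1-\eta)^2$. Hence $\alpha_K\ge(1-\eta)^2h/\log2$ at low temperature. On the other side, $\alpha_K\le\alpha_0=h/(\log2-h)$. Since $\eta$ is arbitrary, the claim follows.

*Proof of Theorem 3(b).* For $0\le q\le q_1<1$, convexity gives $\log_2(1+q^3)\le\gamma q$ with some $\gamma<1$. Choose $\eta$ so that $(1+\eta)\gamma<(1-\eta)^2$. Then (C5) holds for all $a\le1+\eta$. At low temperature this range extends beyond $\alpha_0$, so the argument of Appendix C 2 applies.

*Proof of Theorem 3(c).* The system is liquid by part (a). We first bound the weight of an equilibrium configuration. For $\varepsilon',b>0$, the configurations with $-H/N\le\phi'(\beta)-\varepsilon'$ contribute to $\mathcal Z(\beta)$ at most
$$\mathcal Z(\beta-b)\,e^{bN[\phi'(\beta)-\varepsilon']}.$$
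Since $\mathbb E\mathcal Z(\beta-b)\le Ce^{N\phi(\beta-b)}$, this is exponentially smaller than $e^{N\phi(\beta)}$ when $b$ is small. In the liquid phase, therefore, with probability tending to one,
$$-H(\sigma)/N\ge(1+\alpha)t-o(1),\qquad G(\sigma)\ge e^{-Ns_{\rm para}-o(N)}.\tag{C7}$$
Here $s_{\rm para}=(1-a)h+O(h^2)$.

The function $f(q)=q-a\log_2(1+q^3)$ is concave, with $f'(0)=1$ and $f(1)=1-a$. The condition $a>\frac23\log2$ means that $f'(1)<0$. Let $q_a\in(0,1)$ be the maximum point of $f$, and set $c_a=[f(q_a)-f(1)]/2>0$.

On $[q_a,1]$ we have $f\ge1-a$, and (C6) gives $\Delta\ge h(f-2\eta)$. Equations (C4) and (C7) yield
$$e^{-Ns_{\rm para}-o(N)}\le G(\sigma)\le G(\mathcal C(\sigma))\le e^{-Nh(1-a-2\eta)+o(N)} .$$
This proves (12) when $\eta$ is small enough.

To leave $\mathcal C(\sigma)$, a single-spin-flip chain must visit the shell $\partial\mathcal C=\{q_a\le Q<q_a+2/N\}$. By stationarity, a chain started at $\sigma$ is in this shell at any given step with probability at most
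$$\frac{G(\partial\mathcal C)}{G(\sigma)}\le\exp\big(-Nh[2c_a-2\eta-O(h)]+o(N)\big).$$
For small $\eta$ and low $T$, a union bound over $e^{c_ahN}$ steps completes the proof.

*Proof of Eq. (14).* Choose a temperature above $T_K$ at which $h=(1+o(1))\,\alpha\log2$. By (C7), some configuration has at most $(1+\alpha)pN+o(N)$ frustrated plaquettes.

Conversely, take the temperature at which $s_{\rm para}=0$. With probability tending to one, every $\sigma\in\Omega$ satisfies
$$-\beta H(\sigma)\le\log\mathcal Z\le N\phi(\beta)+o(N)=\beta(1+\alpha)tN+o(N).$$
Every configuration therefore has at least $(1+\alpha)pN-o(N)$ frustrated plaquettes. At both temperatures $p=(1+o(1))\,\alpha\log2/\log(1/\alpha)$, which gives (14).
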